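# A SHORT PROOF OF THE ALMOST SURE INVARIANCE PRINCIPLE FOR RENORMALIZED INTERSECTION LOCAL TIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Bass and Rosen: a symmetric random walk in $\mathbb Z^2$ with $2+\delta$ moments can be coupled with a Brownian motion so that their renormalized self-intersection local times of each order $k$ differ by $o(n^{-\eta})$, a.s. For $\delta<1$, any $\eta<\delta/(8+4\delta)$ works for all $k$ at once. The proof rests on one estimate for local times, tested against square-summable functions, which Tanaka's formula carries from each order to the next with no loss of exponent.

*Subject classifications:* 60F17, 60J55.

## 1. Introduction

Let $W$ be a Brownian motion in the plane. For $k\ge2$, its intersection local time $\gamma_k(t,x)$ is the density, continuous on $\{x=(x_2,\dots,x_k): \text{all } x_i\ne0\}$, in the occupation formula

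$$\int F(x)\gamma_k(t,x)\,dx=\int_{0<t_1<\dots<t_k<t}F(W_{t_2}-W_{t_1},\dots,W_{t_k}-W_{t_{k-1}})\,dt_1\cdots dt_k.\tag{1.1}$$

Put $\gamma_1(t)=t$, and write $x_{A^c}$ for $x$ with the entries indexed by $A$ removed. The renormalized intersection local time

$$\tilde\gamma_k(t,x)=\sum_{A\subset\{2,\dots,k\}}(-1)^{|A|}\Big(\prod_{i\in A}\frac1\pi\log\frac1{|x_i|}\Big)\gamma_{k-|A|}(t,x_{A^c})\tag{1.2}$$

almost surely extends continuously to all $x$ ([1], [13]), and this defines $\tilde\gamma_k(t,0)$. We use nothing about Brownian intersection local times beyond these definitions.

Renormalization for $k=2$ goes back to Varadhan [16]. The higher orders appear in the work of Dynkin [5] and in the expansions of the Wiener sausage [10] and of the range of a random walk [3]. Convergence in law of the discrete analogues is studied in [5], [9] and [12].

Let $X_n=\xi_1+\dots+\xi_n$ be a symmetric, strongly aperiodic random walk in $\mathbb Z^2$ whose steps have identity covariance and satisfy $\mathbb E|\xi_1|^{2+\delta}<\infty$. Lowering $\delta$ if necessary, we assume $0<\delta<1$. With $p_j(x)=\mathbb P(X_j=x)$ and $e_1=(1,0)$, put

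$$G(x)=\sum_{j\ge1}[p_j(x)-p_j(e_1)],\qquad G_n(x)=G(x)-G(\lfloor\sqrt n\rfloor e_1).$$

Any lattice point within a bounded distance of $\sqrt n\,e_1$ would serve equally well here. Put $B_1(n)=n$ and, for $k\ge2$,

$$B_k(n,x)=\#\{0\le i_1<\dots<i_k\le n:\ X_{i_j}-X_{i_{j-1}}=x_j\text{ for }2\le j\le k\},$$

$$\tilde B_k(n,x)=\sum_{A\subset\{2,\dots,k\}}(-1)^{|A|}\Big(\prod_{i\in A}G_n(x_i)\Big)B_{k-|A|}(n,x_{A^c}).\tag{1.3}$$

The rescaled quantity is $\tilde\beta_k(n,x)=n^{-1}\tilde B_k(n,x\sqrt n)$.

We couple $X$ and $W$ so that

$$\Delta_n:=n^{-1/2}\sup_{t\le n}|X_{\lceil t\rceil}-W_t|\quad\text{satisfies}\quad\|\Delta_n\|_{2+\delta}\le cn^{-\zeta},\qquad\zeta=\frac{\delta}{4+2\delta}.\tag{1.4}$$

Such a coupling exists by a theorem of Götze and Zaitsev [8]: for each $m$, one can construct $\xi_1,\dots,\xi_m$ together with i.i.d. standard normal vectors $Z_1,\dots,Z_m$ so that

$$\mathbb E\max_{j\le m}\Big|\sum_{i\le j}(\xi_i-Z_i)\Big|^{2+\delta}\le cm.$$

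Apply this independently on the blocks $2^l\le i<2^{l+1}$, and join the partial sums of the $Z_i$ by Brownian bridges. Then (1.4) follows from Minkowski's inequality and the bound $\mathbb E\sup_{t\le n}|W_{\lceil t\rceil}-W_t|^{2+\delta}\le cn$.

Write $\tilde\gamma_k(1,0,n)$ for $\tilde\gamma_k(1,0)$ computed from the Brownian motion $W^n_t=W_{nt}/\sqrt n$.

**Theorem 1.1.** *Couple $X$ and $W$ as in (1.4), and let $0<\eta<\zeta/2$. Then for every $k\ge2$,*

$$|\tilde\beta_k(n,0)-\tilde\gamma_k(1,0,n)|=o(n^{-\eta}),\qquad\text{a.s.}$$

This is Theorem 1.1 of the 2004 preprint of Bass and Rosen [2], with an explicit $\eta$. The argument given there produces an exponent that decays exponentially in $k$, and the abstract of the journal version states the error as $o(1)$. A related $L^2$ estimate at an independent exponential time is proved in [3] by a combinatorial moment expansion.

We keep the outer scheme of [2] and [3]: average over $x$ near $0$, compare the averages through the coupling, and show that averaging changes little. The last step is the hard one. In [2] it needs two inequalities for potentials of discrete processes, combinatorial moment bounds, a separate treatment of $k=2$, and an induction by smoothing in time which yields the Hölder exponent $8^{-k}$. A Brownian Hölder estimate is also quoted from [1].

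Our proof needs none of these. We record the site at which each chain of intersections ends, so that $\tilde B_k$ becomes the total mass of a field on $\mathbb Z^2$. By Tanaka's formula, a single linear operator $T$ leads from order $k-1$ to order $k$. Burkholder's inequalities show that $T$ preserves smallness against $\ell^2$ test functions and nearly commutes with translations. The key estimate, Proposition 3.2, follows in a few lines. The corresponding Brownian estimate is then read off from the random walk.

Tanaka formulas for multiple intersections come from [11] and [1], and discrete versions appear in [2] and, for $k=2$, in [15]. Our Proposition 3.1 is a site-by-site form of [2, Proposition 6.1]. Self-intersection fields with a space variable were used by Dynkin [5]. The relation $\prec$ below is a moment version of the stochastic domination of Erdős, Knowles and Yau [6].

Section 2 collects elementary estimates, and Section 3 derives the key estimate from two lemmas. Section 4 proves the theorem, Section 5 proves the two lemmas, and Section 6 records an $L^2$ version. We take $n\ge3$. Constants $c$ may change at each occurrence and may depend on $k$ and the law of $\xi_1$, but never on $n$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, and $\langle\cdot,\cdot\rangle$, $|\cdot|_2$ for the inner product and norm of $\ell^2(\mathbb Z^2)$.

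## 2. Estimates for random walks

Let $Pu(z)=\mathbb E\,u(z+\xi_1)$ and $\nabla_yu(z)=u(z+y)-u(z)$. On the torus $Q=[-\pi,\pi]^2$ let $\psi(\theta)=1-\mathbb E\cos(\theta\cdot\xi_1)$. We recall from [14] that $\psi(\theta)\ge c|\theta|^2$, that $p_j(x)\le c/j$, and that the potential kernel

$$a(x)=\sum_{j\ge0}[p_j(0)-p_j(x)]=\frac1{(2\pi)^2}\int_Q\frac{1-e^{i\theta\cdot x}}{\psi(\theta)}\,d\theta$$

satisfies $Pa=a+1_{\{0\}}$. Thus $G_n$ is even and

$$G_n=a(\lfloor\sqrt n\rfloor e_1)-a-1_{\{0\}}=a(\lfloor\sqrt n\rfloor e_1)-Pa.\tag{2.1}$$

Part (a) of the next lemma is classical; see [7] for finer expansions.

**Lemma 2.1.** (a) *For some constant $\kappa$, we have $a(x)=\frac1\pi\log|x|+\kappa+O(|x|^{-\delta})$ for $x\ne0$. In particular, $|G_n(x)|\le c\log(n+|x|)$ for all $x$.*

(b) *If $N\ge2$ and $D\subset\mathbb Z^2$ has at most $N$ points, then for all $v,y\in\mathbb Z^2$,*

$$\Big(\sum_D|\nabla_ya|^2\Big)^{1/2}\le c|y|\log N,\qquad\sum_D|\nabla_v\nabla_ya|\le c|v||y|\log N.$$

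**Proof.** (a) Write $1/\psi=2|\theta|^{-2}1_{(|\theta|\le1)}+h$. In polar coordinates, the first term contributes to $a(x)$ the amount

$$\frac1\pi\int_0^{|x|}\frac{1-J_0(s)}s\,ds=\frac1\pi\log|x|+\text{const}+O(|x|^{-3/2}),$$

since the Bessel function satisfies $J_0(s)=\sqrt{2/(\pi s)}\cos(s-\pi/4)+O(s^{-3/2})$.

Taylor's formula gives $\psi=|\theta|^2/2+O(|\theta|^{2+\delta})$ and $\operatorname{grad}\psi=\theta+O(|\theta|^{1+\delta})$. Hence $|h|\le c|\theta|^{\delta-2}$ and, apart from a bounded jump across the unit circle, $|\operatorname{grad}h|\le c|\theta|^{\delta-3}$. Splitting the integral at $|\theta|=2|u|$ gives $\int_Q|h(\theta+u)-h(\theta)|\,d\theta\le c|u|^\delta$. The shift $u=\pi x/|x|^2$ reverses the sign of $e^{i\theta\cdot x}$, so $\int_Qh\,e^{i\theta\cdot x}d\theta=O(|x|^{-\delta})$.

(b) By telescoping along lattice paths we may assume $|v|=|y|=1$. Up to sign, $\nabla_ya$ and $\nabla_v\nabla_ya$ are the Fourier coefficients of

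$$m_1=(e^{i\theta\cdot y}-1)/\psi,\qquad m_2=(e^{i\theta\cdot v}-1)m_1.$$

These satisfy $|m_2|\le c$ and $|m_1|+|\operatorname{grad}m_2|\le c/|\theta|$.

Let $\chi=\min(1,N|\theta|)$. The Fourier coefficients of $(1-\chi)m_1$ and $(1-\chi)m_2$ are $O(1/N)$, so they contribute $O(1)$ to either bound. The functions $\chi m_1$, $\chi m_2$ and $\operatorname{grad}(\chi m_2)$ are bounded by $c\min(N,1/|\theta|)$. By Parseval's identity, the Fourier coefficients $b_i$ of $\chi m_i$ therefore satisfy

$$\sum_z|b_1(z)|^2+\sum_z(1+|z|^2)|b_2(z)|^2\le c\log N.$$

This gives the first bound. The second follows by Cauchy–Schwarz, because $\sum_{z\in D}(1+|z|^2)^{-1}\le c\log N$. $\square$

Let a random variable $Y$ and a number $b\ge0$ depend on $n$ and possibly on other parameters. We write $Y\prec b$ if for all $p<\infty$ and $\varepsilon>0$,

$$\|Y\|_p\le c(p,\varepsilon)\,n^\varepsilon b,$$

uniformly in $n$ and the other parameters. The order $k$ is always held fixed. Such bounds can be multiplied, by Hölder's inequality. Any number of uniform bounds can be added, by Minkowski's inequality. The next lemma allows a parameter to be chosen by the walk; it assumes no independence.

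**Lemma 2.2.** *If $Y(i,v,w)\prec1$ uniformly in $0\le i\le n$ and $v,w\in\mathbb Z^2$, then*

$$\max_{i\le n}|Y(i,X_i,X_{i+1})|\prec1.$$

**Proof.** Given $p\ge1$, take $q\ge10p$ and put

$$Z^q=\sum_{i,v,w}(1+|v|+|w|)^{-5}|Y(i,v,w)|^q,\qquad\sigma=1+2\sum_{i\le n+1}|\xi_i|.$$

The maximum is at most $\sigma^{5/q}Z$. By Hölder's inequality its $L^p$ norm is at most $(\mathbb E\sigma)^{5/q}\|Z\|_q\le cn^{6/q+\varepsilon}$, and $q$ may be taken as large as we like. $\square$

Let $L_j(z)=\sum_{i=1}^j1_{(X_i=z)}$. The Markov property and $p_j\le c/j$ give $\mathbb E L_n(z)^p\le p!\,(c\log n)^p$ for integers $p$. Hence Lemma 2.2 yields

$$L^*:=\max_zL_n(z)=\max_{i\le n}L_n(X_i)\prec1.\tag{2.2}$$

## 3. The martingale connection

A *field* is a family $\Psi_j(z)$, with $0\le j\le n$ and $z\in\mathbb Z^2$, adapted to $\mathcal F_j=\sigma(\xi_1,\dots,\xi_j)$. Put $\Psi^*=\sup_{j,z}|\Psi_j(z)|$ and

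$$(S_y\Psi)_j(z)=\Psi_j(z-y),\qquad(I\Psi)_j(z)=\sum_{0\le i<j}\Psi_i(z)1_{(X_{i+1}=z)}.$$

For $x=(x_2,\dots,x_k)$ with $x_i\in\mathbb Z^2$ and $|x_i|\le3\sqrt n$, define

$$\Phi^x=\big(IS_{x_k}-G_n(x_k)\big)\cdots\big(IS_{x_2}-G_n(x_2)\big)L.\tag{3.1}$$

When $k=1$ this means $\Phi=L$. Since $(I\Psi)^*\le L^*\Psi^*$ and $|G_n(x_i)|\le c\log n$, we have $(\Phi^x)^*\prec1$.

The number $(IS_{x_k}\cdots IS_{x_2}L)_n(z)$ counts those chains in $B_k(n,x)$ that have $i_1\ge1$ and end at $z$. Multiplying out (3.1), we find that

$$\sum_z\Phi^x_n(z)\ \text{ equals (1.3) with the chains having }i_1=0\text{ left out.}\tag{3.2}$$

The term $B_1(n)=n$ is unaffected. At most $(L^*)^{m-1}$ chains are left out of $B_m(n,0)$, so

$$\tilde B_k(n,0)-\sum_z\Phi^0_n(z)\prec1.\tag{3.3}$$

Now put $g_j(z)=G_n(X_j-z)$. By (2.1),

$$d_i(z):=1_{(X_{i+1}=z)}+g_{i+1}(z)-g_i(z)=Pa(X_i-z)-a(X_{i+1}-z),\tag{3.4}$$

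so $\mathbb E[d_i(z)\mid\mathcal F_i]=0$. Define a linear operator on fields by

$$(T\Psi)_j=\sum_{0\le i<j}\Psi_id_i-\Psi_jg_j,$$

where products are pointwise in $z$.

**Proposition 3.1.** *We have $L=T1+g_0$. If $k\ge2$ and $x'=(x_2,\dots,x_{k-1})$, then*

$$\Phi^x=TS_{x_k}\Phi^{x'}+G_n(x_k)\big(S_{x_k}\Phi^{x'}-\Phi^{x'}\big).$$

**Proof.** For any field $\Psi$, summation by parts gives

$$(T\Psi)_j=(I\Psi)_j-\Psi_0g_0-\sum_{i<j}(\Psi_{i+1}-\Psi_i)g_{i+1}.$$

The choice $\Psi=1$ gives the first claim. Now take $\Psi=S_{x_k}\Phi^{x'}$. Then $\Psi_0=0$, and $\Psi_{i+1}-\Psi_i$ vanishes except at $z=X_{i+1}+x_k$, where $g_{i+1}(z)=G_n(x_k)$. So $I\Psi=T\Psi+G_n(x_k)\Psi$. Substitute this in $\Phi^x=I\Psi-G_n(x_k)\Phi^{x'}$. $\square$

Let $\Lambda=\{z\in\mathbb Z^2:|z|\le\sqrt n\log n\}$. We call a field $\Psi$ *$b$-small* if

$$\langle\Psi_j,\varphi\rangle\prec b\,|\varphi|_2$$

uniformly in $j\le n$ and in nonrandom functions $\varphi$ supported in $\Lambda$. The sum of two $b$-small fields is $b$-small, and so is the product of one with a constant of size $O(\log n)$.

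**Proposition 3.2.** *Fix $k\ge1$. Uniformly in $x$ as above and in $y\in\mathbb Z^2$, the field $S_y\Phi^x-\Phi^0$ is $b$-small, where $b=|y|+|x_2|+\dots+|x_k|$.*

This rests on two properties of $T$, which are proved in Section 5.

**Lemma 3.3.** *If $\Psi$ is $b$-small, then so is $T\Psi$.*

**Lemma 3.4.** *If $\Psi^*\prec1$, then $(S_yT-TS_y)\Psi$ is $|y|$-small, uniformly in $y\in\mathbb Z^2$.*

**Proof of Proposition 3.2.** By (2.1) and Lemma 2.1(b), for every $j$,

$$|1_\Lambda(S_yg_j-g_j)|_2\le c|y|\log n.\tag{3.5}$$

For $k=1$ we have $S_yL-L=(S_yT-TS_y)1+(S_yg_0-g_0)$. This is $|y|$-small by Lemma 3.4 and (3.5).

Let $k\ge2$, and put $R_v=S_v\Phi^{x'}-\Phi^{0'}$, where $0'$ is the zero vector of the same length as $x'$. By the induction hypothesis, $R_y$ and $R_{y+x_k}$ are $b$-small. Proposition 3.1 gives $\Phi^0=T\Phi^{0'}$ and

$$S_y\Phi^x-\Phi^0=TR_{y+x_k}+(S_yT-TS_y)S_{x_k}\Phi^{x'}+G_n(x_k)(R_{y+x_k}-R_y).$$

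The three terms are $b$-small by Lemma 3.3, by Lemma 3.4, and by $|G_n(x_k)|\le c\log n$, respectively. $\square$

## 4. Proof of Theorem 1.1

Fix $k\ge2$ and a smooth probability density $f$ supported in $\{1\le|u|\le2\}$. Put $f_\tau(u)=\tau^{-2}f(u/\tau)$ and

$$\Gamma_\tau(W)=\int\tilde\gamma_k(1,x)\prod_{i=2}^kf_\tau(x_i)\,dx.$$

**Proposition 4.1.** *For $n^{-1/2}\le\tau\le1$ there are random variables $Y(n,\tau)\prec1$ such that*

$$|\tilde\beta_k(n,0)-\Gamma_\tau(W^n)|\le Y(n,\tau)\Big[\tau+\frac{\Delta_n}\tau+(\tau\sqrt n)^{-\delta}\Big]$$

*on the event $\Omega(n,\tau)=\{\Delta_n\le\tau,\ \sup_{t\le1}|W^n_t|\le\log n-1\}$.*

**Proof.** Let $r=\tau\sqrt n$, and let $\mu(z)$ be the integral of $f_r$ over the unit square centered at $z$. Then $\mu$ is a probability on $\{z\in\mathbb Z^2:r/4\le|z|\le3r\}$. The discrete counterpart of $\Gamma_\tau$ is

$$\Gamma'=\frac1n\sum_x\mu(x_2)\cdots\mu(x_k)\sum_z\Phi^x_n(z).$$

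On $\Omega(n,\tau)$ the walk stays in $\Lambda$ up to time $n$, so on that event

$$\Gamma'-\tilde\beta_k(n,0)=\frac1n\sum_x\mu(x_2)\cdots\mu(x_k)\langle\Phi^x_n-\Phi^0_n,1_\Lambda\rangle+\frac1n\Big(\sum_z\Phi^0_n(z)-\tilde B_k(n,0)\Big).$$

By Proposition 3.2 and (3.3), the right side is $\prec(r|1_\Lambda|_2+1)/n\prec\tau$.

It remains to compare $\Gamma'$ with $\Gamma_\tau(W^n)$, which we do path by path. For a kernel $F$ on $[0,1]^2$ let

$$\alpha_j(F)=\int_{0<t_1<\dots<t_j<1}\prod_{i=2}^jF(t_{i-1},t_i)\,dt_1\cdots dt_j.$$

By (1.1) and (1.2),

$$\Gamma_\tau(W^n)=\sum_{j=1}^k\binom{k-1}{j-1}(-\ell)^{k-j}\alpha_j(F),\tag{4.1}$$

where

$$F(s,t)=f_\tau(W^n_t-W^n_s),\qquad\ell=\frac1\pi\int f_r(u)\log\frac{\sqrt n}{|u|}\,du.$$

By (3.2) and $\mu(0)=0$, the same formula gives $\Gamma'$ when $F$ and $\ell$ are replaced by

$$F'(s,t)=n\mu(X_{\lceil nt\rceil}-X_{\lceil ns\rceil}),\qquad\ell'=\sum_z\mu(z)G_n(z).$$

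From (2.1) and Lemma 2.1(a) we get $|\ell|+|\ell'|\le c\log n$ and $|\ell-\ell'|\le cr^{-\delta}$.

Let $V(s,t)=\tau^{-2}1_{(|X_{\lceil nt\rceil}-X_{\lceil ns\rceil}|\le4r)}$. The number $n\mu(z)$ is the average of $f_\tau(u/\sqrt n)$ over the unit square centered at $z$, and $f_\tau$ has Lipschitz constant $c\tau^{-3}$. When $\Delta_n\le\tau$, both $F$ and $F'$ vanish wherever $V$ does. Hence on $\Omega(n,\tau)$,

$$F+F'\le cV,\qquad|F-F'|\le c\Big(\frac{\Delta_n}\tau+\frac1r\Big)V.$$

A disc of radius $4r$ contains at most $cr^2$ sites, so $\int_0^1V(s,t)\,dt\le cL^*$ for every $s$. Changing one factor at a time, and integrating out $t_j,t_{j-1},\dots$ in turn, we obtain

$$\alpha_j(F)+\alpha_j(F')\le c(L^*)^{j-1},\qquad|\alpha_j(F)-\alpha_j(F')|\le c(L^*)^{j-1}\Big(\frac{\Delta_n}\tau+\frac1r\Big).$$

Therefore $|\Gamma'-\Gamma_\tau(W^n)|\le c(L^*+\log n)^{k-1}(\Delta_n/\tau+r^{-\delta})$, and (2.2) completes the proof. $\square$

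The Brownian estimate now follows because $\Gamma_\tau$ and $\Gamma_{\tau/2}$ are both close to the same functional of a long random walk.

**Proposition 4.2.** *For $0<\varepsilon<1$ and $q>0$ there is a constant $c$ such that*

$$\mathbb P\big(|\Gamma_\tau(W)-\tilde\gamma_k(1,0)|>c\tau^{1-\varepsilon}\big)\le c\tau^q,\qquad0<\tau\le\tfrac12.$$

**Proof.** Choose $M$ with $M\zeta\ge q+2$ and $(M/2-1)\delta\ge1$, and let $n=\lceil\tau^{-M}\rceil$. Then $n^{-1/2}\le\tau^2\le\tau/2$ and $(\tau\sqrt n)^{-\delta}\le\tau$. Each of the events

$$\{\Delta_n>\tau^2\},\qquad\Big\{\sup_{t\le1}|W^n_t|>\log n-1\Big\},\qquad\{Y(n,\tau)+Y(n,\tau/2)>\tau^{-\varepsilon}\}$$

has probability at most $c\tau^q$. For the first, use (1.4). For the second, use the Gaussian tail bound. For the third, use Markov's inequality with $p$ large, since both variables have $L^p$ norm at most $cn^{\varepsilon/(2M)}\le c\tau^{-\varepsilon/2}$.

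Outside these events, Proposition 4.1 puts both $\Gamma_\tau(W^n)$ and $\Gamma_{\tau/2}(W^n)$ within $c\tau^{1-\varepsilon}$ of $\tilde\beta_k(n,0)$. Since $W^n$ has the law of $W$,

$$\mathbb P\big(|\Gamma_\tau(W)-\Gamma_{\tau/2}(W)|>c\tau^{1-\varepsilon}\big)\le c\tau^q.$$

Apply this to $\tau,\tau/2,\tau/4,\dots$ and sum. By continuity, $\Gamma_{2^{-l}\tau}(W)\to\tilde\gamma_k(1,0)$ a.s. as $l\to\infty$, which gives the result. $\square$

**Proof of Theorem 1.1.** Let $\tau_n=n^{-\zeta/2}$ and $0<\varepsilon<\zeta/2$. Since $\delta(1-\zeta)\ge\zeta$, we have $(\tau_n\sqrt n)^{-\delta}\le\tau_n$.

By (1.4) and Borel–Cantelli, $\Delta_n=O(n^{-\zeta+\varepsilon})$ a.s. along the powers of $2$. As $\sqrt n\Delta_n$ is nondecreasing, the same holds along all integers. We apply Borel–Cantelli again, using the Gaussian tail bound, $Y(n,\tau_n)\prec1$, and Proposition 4.2 with $q=4/\zeta$. Almost surely, for all large $n$, the event $\Omega(n,\tau_n)$ occurs and

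$$Y(n,\tau_n)\le n^\varepsilon,\qquad|\Gamma_{\tau_n}(W^n)-\tilde\gamma_k(1,0,n)|\le c\tau_n^{1-\varepsilon}.$$

Proposition 4.1 now gives

$$|\tilde\beta_k(n,0)-\tilde\gamma_k(1,0,n)|=O(n^{-\zeta/2+2\varepsilon}),\qquad\text{a.s.}$$

Choose $\varepsilon$ with $2\varepsilon<\zeta/2-\eta$. $\square$

## 5. Proofs of Lemmas 3.3–3.4

We use two inequalities of Burkholder [4, Theorems 3.2 and 21.1]. Let $m_i$ be a finite sequence such that $m_i$ is $\mathcal F_{i+1}$-measurable and $\mathbb E[m_i\mid\mathcal F_i]=0$. For $p\ge2$, with $c$ depending only on $p$,

$$c^{-1}\Big\|\Big(\sum m_i^2\Big)^{1/2}\Big\|_p\le\Big\|\sum m_i\Big\|_p\le c\Big\|\Big(\sum m_i^2\Big)^{1/2}\Big\|_p,\tag{5.1}$$

$$\Big\|\sum m_i\Big\|_p\le c\Big\|\Big(\sum\mathbb E[m_i^2\mid\mathcal F_i]\Big)^{1/2}\Big\|_p+c\big\|\max|m_i|\big\|_p.\tag{5.2}$$

In both proofs, $j\le n$ and $\varphi$ is a nonrandom function supported in $\Lambda$.

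**Proof of Lemma 3.3.** For $z\in\Lambda$ we have $|g_j(z)|\le c\log(2n+|X_j|)\prec1$. Hence the martingale $\sum_{i<n}d_i(z)=L_n(z)+g_n(z)-g_0(z)$ is $\prec1$, and the left half of (5.1) gives $\sum_{i<n}d_i(z)^2\prec1$. Multiplying by $\varphi(z)^2$ and summing over $z$, we obtain

$$|\varphi g_j|_2^2\prec|\varphi|_2^2,\qquad\sum_{i<n}|\varphi d_i|_2^2\prec|\varphi|_2^2.\tag{5.3}$$

Each of $\varphi g_i$ and $\varphi d_i$ has the form $\varphi^{X_i,X_{i+1}}$ for a nonrandom family of functions $\varphi^{v,w}$ supported in $\Lambda$. Since $\Psi$ is $b$-small, Lemma 2.2 applies to $\langle\Psi_i,\varphi^{v,w}\rangle/(b|\varphi^{v,w}|_2)$, with $0/0=0$. It provides a single $Y\prec1$ such that for all $i\le n$,

$$|\langle\Psi_i,\varphi g_i\rangle|\le Yb\,|\varphi g_i|_2,\qquad|\langle\Psi_i,\varphi d_i\rangle|\le Yb\,|\varphi d_i|_2.\tag{5.4}$$

Now

$$\langle(T\Psi)_j,\varphi\rangle=\sum_{i<j}\langle\Psi_i,\varphi d_i\rangle-\langle\Psi_j,\varphi g_j\rangle.$$

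By (5.3) and (5.4), the last term is $\prec b|\varphi|_2$. By the same bounds, the terms of the sum are martingale differences whose squares have total $\prec b^2|\varphi|_2^2$. The right half of (5.1) finishes the proof. $\square$

**Proof of Lemma 3.4.** Put $m_i=\langle S_y\Psi_i,\varphi\,(S_yd_i-d_i)\rangle$. These are martingale differences, and

$$\big\langle((S_yT-TS_y)\Psi)_j,\varphi\big\rangle=\sum_{i<j}m_i-\langle S_y\Psi_j,\varphi\,(S_yg_j-g_j)\rangle.$$

By (3.5), the last term is at most $c\Psi^*|\varphi|_2|y|\log n$ in absolute value.

By (3.4), $(S_yd_i-d_i)(z)=K(X_i-z,\xi_{i+1})$, where

$$K(w,v)=P\nabla_ya(w)-\nabla_ya(w+v)=\sum_up_1(u)\,\nabla_{u-v}\nabla_ya(w+v).$$

Apply the two bounds of Lemma 2.1(b) to these two expressions, respectively. With $\lambda=c|y|\log n$, every set $D$ of at most $9n^2$ points satisfies

$$\Big(\sum_{w\in D}K(w,v)^2\Big)^{1/2}\le\lambda,\qquad\sum_{w\in D}|K(w,v)|\le\lambda(1+|v|).\tag{5.5}$$

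The first inequality, with $D=X_i-\Lambda$, gives $\max_i|m_i|\le\Psi^*\lambda|\varphi|_2$.

We use the second inequality twice, first with $D=X_i-\Lambda$ and then with $D=\{X_i-z:i<n\}$. Since no site is visited more than $L^*+1$ times, Cauchy–Schwarz gives

$$\begin{aligned}\sum_{i<n}\Big(\sum_z|\varphi(z)K(X_i-z,v)|\Big)^2&\le\lambda(1+|v|)\sum_z\varphi(z)^2\sum_{i<n}|K(X_i-z,v)|\\&\le\lambda^2(1+|v|)^2(L^*+1)|\varphi|_2^2.\end{aligned}$$

Also $\mathbb E[m_i^2\mid\mathcal F_i]=\sum_vp_1(v)\langle S_y\Psi_i,\varphi K(X_i-\cdot,v)\rangle^2$, and $\sum_vp_1(v)|v|^2<\infty$. Therefore

$$\sum_{i<n}\mathbb E[m_i^2\mid\mathcal F_i]\le c(\Psi^*)^2(L^*+1)\lambda^2|\varphi|_2^2.$$

By (2.2) and (5.2), $\sum_{i<j}m_i\prec|y|\,|\varphi|_2$. $\square$

## 6. Other results

The $L^2$ statement of [2, Section 10] also holds with an exponent independent of $k$: for $\eta<\zeta/2$,

$$\|\tilde\beta_k(n,0)-\tilde\gamma_k(1,0,n)\|_2=o(n^{-\eta}).$$

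To see this, note that $\tilde\beta_k(n,0)\prec1$ by (2.2). Also $\tilde\gamma_k(1,0)$ has moments of all orders, by Proposition 4.2 and the bound $|\Gamma_\tau|\le c\tau^{-2k}$ that follows from (4.1).

Consider the event that $\Omega(n,\tau_n)$ occurs and $|\Gamma_{\tau_n}(W^n)-\tilde\gamma_k(1,0,n)|\le c\tau_n^{1-\varepsilon}$. By (1.4) and Proposition 4.2, its complement has probability at most $c\tau_n^{2+\delta}$. By Hölder's inequality, the complement therefore contributes at most $cn^\varepsilon\tau_n$ to the $L^2$ norm. On the event itself, Proposition 4.1, (1.4) and Hölder's inequality give the same bound.

## References

[1] R.F. Bass and D. Khoshnevisan, Intersection local times and Tanaka formulas. *Ann. Inst. H. Poincaré* **29** (1993) 419–451.

[2] R.F. Bass and J. Rosen, An almost sure invariance principle for renormalized intersection local times. arXiv:math/0407149 (2004). Journal version: *Electron. J. Probab.* **10** (2005) 124–164. Statement numbers refer to the preprint.

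[3] R.F. Bass and J. Rosen, An almost sure invariance principle for the range of planar random walks. *Ann. Probab.* **33** (2005) 1856–1885.

[4] D.L. Burkholder, Distribution function inequalities for martingales. *Ann. Probab.* **1** (1973) 19–42.

[5] E.B. Dynkin, Self-intersection gauge for random walks and for Brownian motion. *Ann. Probab.* **16** (1988) 1–57.

[6] L. Erdős, A. Knowles and H.-T. Yau, Averaging fluctuations in resolvents of random band matrices. *Ann. Henri Poincaré* **14** (2013) 1837–1926.

[7] Y. Fukai and K. Uchiyama, Potential kernel for two-dimensional random walk. *Ann. Probab.* **24** (1996) 1979–1992.

[8] F. Götze and A.Yu. Zaitsev, Rates of approximation in the multidimensional invariance principle for sums of i.i.d. random vectors with finite moments. *Zap. Nauchn. Sem. POMI* **368** (2009) 110–121.

[9] J.-F. Le Gall, Propriétés d'intersection des marches aléatoires, I. *Comm. Math. Phys.* **104** (1986) 471–507.

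[10] J.-F. Le Gall, Wiener sausage and self-intersection local times. *J. Funct. Anal.* **88** (1990) 299–341.

[11] J. Rosen, Tanaka's formula for multiple intersections of planar Brownian motion. *Stochastic Process. Appl.* **23** (1986) 131–141.

[12] J. Rosen, Random walks and intersection local time. *Ann. Probab.* **18** (1990) 959–977.

[13] J. Rosen, Joint continuity of renormalized intersection local times. *Ann. Inst. H. Poincaré* **32** (1996) 671–700.

[14] F. Spitzer, *Principles of Random Walk*, 2nd ed. Springer, New York, 1976.

[15] T. Szabados, Self-intersection local time of planar Brownian motion based on a strong approximation by random walks. arXiv:1008.1006 (2010).

[16] S.R.S. Varadhan, Appendix to "Euclidean quantum field theory" by K. Symanzik. In *Local Quantum Theory* (R. Jost, ed.), Academic Press, 1969.
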